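\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\kett}[1]{|#1\rangle\!\rangle}
\newcommand{\braa}[1]{\langle\!\langle #1|}

\title{String Theory on Time-Dependent Plane Waves\\ and Their Orientifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute light-cone one-loop supertraces of type II strings on an arbitrary plane wave, with $x^+$-dependent and non-commuting masses, dilaton and fluxes. The helicity supertrace over an interval of light-cone time is a product of Floquet determinants. It converges if and only if the integrated Einstein equation holds, and it then obeys an exact modular transformation. For orientifolds of RR waves, the Klein, Annulus and Moebius amplitudes form a complete square at every closed string level. The reflection coefficients are given by the monodromies of geodesic deviation and spinor transport. This yields a tadpole condition at finite mass, which we solve for type I strings on the exact D1-wave with running dilaton. The constant-mass Dp-waves of Morales are recovered as a limit.
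\end{abstract}

\section{Introduction}

Plane waves are among the few RR backgrounds on which the superstring can be quantized. In the light-cone gauge the worldsheet fields are free \cite{Metsaev,RT,MMS}, and for the Penrose limit of $AdS_5\times S^5$ the spectrum is matched by gauge theory operators of large R-charge \cite{BMN}. The same limit of a non-conformal Dp-brane gives a wave whose masses, dilaton and flux all depend on $x^+$ \cite{GPS,FIS}.

One-loop amplitudes on plane waves are well understood when the masses are constant. They are built from the massive theta functions of \cite{BGG,Tak}, whose modular properties were developed further in \cite{BBG,DMW}. Orientifolds of waves with self-dual flux were treated in \cite{SS,Hammou}. Morales \cite{Morales} extended this analysis to constant-mass Dp-waves, obtained by freezing the Penrose limit at a critical radius. He computed the KK spectrum, the helicity supertrace and the unoriented amplitudes. He found that the ground state coefficients in the closed string channel add up to a square, imposed tadpole cancellation in the massless limit, and asked for an interpretation of the square in terms of reflection coefficients.

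The critical radius is however a turning point of the geodesic and not a circular orbit, a distinction stressed in \cite{IS}. The exact Dp-wave is time dependent, and less is known about such waves. Special profiles have been solved in closed form \cite{PRT,CHZ}, thermal traces have been defined from conserved invariants \cite{BBO}, and channel duality has been checked on the disc for waves travelling along a brane in flat space \cite{BG}. We know of no one-loop channel duality for a general profile.

The aim of this paper is to supply it, with no symmetry, periodicity or commutativity assumption on the profile. There are three results.
\begin{enumerate}
\item For any type II plane wave, the helicity supertrace converges exactly when the integrated field equation holds. It then equals a trace in the dual channel, in which $x^+$ is the spatial coordinate of the string.
\item For any RR wave invariant under an orientifold plane that contains $x^\pm$, the unoriented and open amplitudes form a complete square at all levels, with explicit boundary and crosscap coefficients.
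\item On type I D1-waves, the resulting finite-mass tadpole condition holds in all winding sectors if and only if the gauge group is $SO(32)$ and the Wilson line is a definite spinor holonomy.
\end{enumerate}
Expressing one-loop determinants through monodromy matrices is a classical method \cite{Forman}, applied to semiclassical strings in e.g.\ \cite{BDFPT}. The mass sum rule behind the first result is familiar for constant masses \cite{IS}. The point here is that the channel transformation, with its normalizations, can be carried out without solving the mode equations.

Section 2 describes the backgrounds and Section 3 their KK spectrum. Section 4 treats the torus, the unoriented and open amplitudes, and the tadpoles. Section 5 contains a summary. Two analytic lemmas are proved in the Appendix.

\section{Penrose limits and general plane waves}

We use the string frame and write $u=x^+$, with a dot for $\partial_u$. The backgrounds are
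\begin{equation}
ds^2=2\,du\,dx^--A_{IJ}(u)\,x^Ix^J\,du^2+dx^Idx^I,\qquad \phi=\phi(u),\qquad H=du\wedge h(u),
\end{equation}
with $I=1,\dots,8$, and with RR field strengths of the same null form as $H$. We collect the RR fluxes in an $8\times8$ bispinor $f(u)$. It is normalized so that a component $e^\phi F_{+1\dots k}=c$ with $k<4$ gives $f=\frac c4\gamma^{1\dots k}$. In terms of
\begin{equation}
\xi=\tfrac14\dot\phi,\qquad m^2=A+\tfrac14\ddot\phi ,
\end{equation}
the only field equation is
\begin{equation}
{\cal E}\equiv\tr m^2-\tfrac14h_{IJ}h_{IJ}-\tr ff^T=0 .
\label{einstein}
\end{equation}

A trace over an interval $0\le u\le T$ requires an identification of the phase spaces at its two ends. We identify the transverse position $X$ and the momentum
\begin{equation}
Q=\dot X-\xi X ,
\end{equation}
which is proportional to the velocity of the Einstein frame coordinate $e^{-\phi/4}X$. We allow a rotation $g\in Spin(8)$ in the identification, which plays the role of the helicity twist of \cite{Morales}. Geometrically, one repeats the slab $0\le u\le T$ and takes the trace of the period translation. Where $\xi$ jumps, $A$ and $\ddot\phi$ acquire delta functions that cancel in (\ref{einstein}), so the repeated slab is again a solution.

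Our data are therefore $g$ and the functions $(m^2,\xi,h,f)$ on $[0,T]$. We only assume that they are piecewise $C^1$, with $m^2$ symmetric and $h$ antisymmetric. They may be complex. In particular the Euclidean traces $\Tr e^{-TH}$ of \cite{Morales} are included, through $m^2\to-m^2$ and $(f,h)\to-i(f,h)$.

The main example is the Penrose limit of the near horizon Dp-brane, $p\le4$ \cite{GPS,FIS}. In units where the critical radius is $r_0=1$, the geodesic and the dilaton obey
\begin{equation}
\dot r^2=1-r^{5-p},\qquad \phi=\phi_0-\tfrac14(7-p)(3-p)\log r .
\end{equation}
There are $p+1$ directions $x$ and $7-p$ directions $y$, with $h=0$ and
\begin{equation}
\begin{aligned}
A_x&=\tfrac{7-p}{16}\Big[\tfrac{p-3}{r^2}+(13-3p)\,r^{3-p}\Big],\qquad
A_y=\tfrac{7-p}{16}\Big[\tfrac{p-3}{r^2}+(p+1)\,r^{3-p}\Big],\\
f&=\tfrac{7-p}{4}\,r^{\frac{3-p}2}\,\gamma^{1\dots p+1}.
\end{aligned}
\label{Dp}
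\end{equation}
Since $\frac14\ddot\phi=\frac{(7-p)(3-p)}{16}\big[r^{-2}+\frac{3-p}2r^{3-p}\big]$, the $r^{-2}$ terms cancel in $m^2$ and
\begin{equation}
m^2_{x,y}=\bar m^2_{x,y}\,r^{3-p},\qquad
\bar m_x^2=\tfrac{(7-p)^2(5-p)}{32},\qquad \bar m_y^2=\tfrac{(7-p)(11-4p+p^2)}{32}.
\label{mbar}
\end{equation}
These satisfy (\ref{einstein}). The constants $\bar m_{x,y}$ are the masses of \cite{Morales}.\footnote{In the notation of \cite{Morales} the fermion mass that accompanies them is $\hat f/2$. By Result 1 below, no other value gives a finite supertrace.} At $r=1$ one has $\ddot r=-\frac{5-p}2\ne0$, so the geodesic does not stay there. We will see that the constant-mass wave is nevertheless a limit of repeated thin slabs of the exact one.

\section{KK harmonics}

The supergravity states come from quantizing the zero modes of the string. These are $X$ and the Green-Schwarz fermions $\Psi=(S,\tilde S)$, which obey
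\begin{equation}
\ddot X=-AX,\qquad \dot\Psi=W\Psi,\qquad
W=\begin{pmatrix}-\hat h& f\\-f^T&\hat h\end{pmatrix},\qquad \hat h=\tfrac18h_{IJ}\gamma^{IJ}.
\end{equation}
By the \emph{monodromy} of such a linear system we mean its transfer matrix from $0$ to $T$, followed by $g$. For bosons it acts on $(X,Q)$.

We use the standard Gaussian trace formulas, with symmetric operator ordering. An even number of bosons with monodromy $M$ has trace $\det(1-M)^{-1/2}$, understood by analytic continuation where the trace does not converge. A set of $8$ or $16$ real fermions has supertrace $\det(1-M)^{1/2}$ and trace $\det(1+M)^{1/2}$. The fermionic roots are spinor characters, and so are entire functions on the complex spin group. For eight fermions with monodromy $F\in Spin(8)$ they are
\begin{equation}
s_\pm(F)=\tr_{{\bf 8}_v}F\mp\tr_{{\bf 8}_c}F,\qquad s_+(F^2)=s_+(F)\,s_-(F).
\label{spm}
\end{equation}
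If $M_B$ and $M_F$ are the monodromies of $X$ and $\Psi$, the supertrace $Z_0$ over the KK tower thus satisfies
\begin{equation}
Z_0^2=\det(1-M_F)/\det(1-M_B).
\end{equation}

For a wave with RR three-form flux only, $f$ is antisymmetric and $S\pm\tilde S$ decouple. Their monodromies are the time-ordered exponentials
\begin{equation}
F=g\,{\rm T}\!\exp\Big(\int_0^Tf\,du\Big),\qquad \bar F=g\,{\rm T}\!\exp\Big(-\int_0^Tf\,du\Big).
\label{F}
\end{equation}
The S-dual NSNS wave has $du_*=e^{-\phi}du$, $X_*=e^{-\phi/2}X$, $\phi_*=-\phi$ and $\hat h_*du_*=\pm f\,du$. There $S$ and $\tilde S$ decouple, with the same two monodromies. Moreover $Q_*=e^{\phi/2}Q$, so $M_B$ changes only by conjugation when $\phi(0)=\phi(T)$. The KK characters of S-dual waves then agree, also with a running dilaton.

For the Dp-wave the zero mode equations can be solved \cite{ASY}. Introduce the angle $\psi$ along the sphere and rescale $X$:
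\begin{equation}
\dot\psi=r^{\frac{3-p}2},\qquad r^{\frac{5-p}{2}}=\cos\Omega_x\psi,\qquad X=r^{\frac{p-3}4}\,Y(\psi).
\end{equation}
Then (\ref{Dp}) gives $\partial_\psi^2Y=-\Omega^2Y$, with $\Omega_x=\frac{5-p}2$ and $\Omega_y=1$. The momentum is
\begin{equation}
Q=r^{\frac{3-p}4}\big(\partial_\psi Y-\lambda Y\big),\qquad \lambda(\psi)=\tfrac{(3-p)^2}{16}\tan\Omega_x\psi .
\end{equation}
Take $g=1$ and the symmetric slab $|\psi|\le\alpha$. The monodromy of each boson is conjugate to harmonic motion during a time $2\alpha$, preceded and followed by the kick $\partial_\psi Y\to\partial_\psi Y-\lambda(\alpha)Y$. Its eigenvalues $e^{\pm i\vartheta_I}$, and the eigenvalues $e^{\pm i\vartheta_f}$ of $M_F$, are therefore given by
\begin{equation}
\cos\vartheta_I=\cos2\Omega_I\alpha-\frac{\lambda(\alpha)}{\Omega_I}\sin2\Omega_I\alpha,\qquad \vartheta_f=\frac{7-p}2\,\alpha .
\label{angles}
\end{equation}
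When these angles are real, the KK states have quasi-energies
\begin{equation}
\frac1T\Big[\sum_I\big(n_I+\tfrac12\big)\vartheta_I+(k-4)\,\vartheta_f\Big],\qquad n_I\ge0,\quad k=0,\dots,8,
\end{equation}
with multiplicity $\binom8k$. For $\alpha\to0$ one has $T\simeq2\alpha$ and $\vartheta_I^2/T^2\to\Omega_I^2+\frac{(3-p)^2(5-p)}{32}=\bar m_I^2$. For $p=1$ the even values of $k$ give the bosonic multiplicities $1,28,70,28,1$ found in \cite{Morales}.

\section{String theory on time-dependent plane waves}

In the gauge $X^+=u$, with $0\le\sigma\le2\pi\alpha'p^+$ and a prime for $\partial_\sigma$, the worldsheet equations are \cite{RT,MMS}
\begin{equation}
\ddot X=X''+hX'-AX,\qquad \dot\Psi=\rho_3\Psi'+W\Psi .
\end{equation}
The Pauli matrices $\rho_i$ act on $(S,\tilde S)$. Sign conventions for the fluxes play no role below. A mode proportional to $e^{\kappa\sigma}$ obeys
\begin{equation}
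\dot X=Q+\xi X,\qquad \dot Q=(\kappa^2+\kappa h-m^2-\xi^2)X-\xi Q,\qquad \dot\Psi=(\kappa\rho_3+W)\Psi .
\label{modes}
\end{equation}
We denote the two $16\times16$ monodromies by $M_B(\kappa)$ and $M_F(\kappa)$. They have unit determinant and are entire functions of exponential type; for the bosons, rescale $Q$ by $1+|\kappa|$ to see this. With $J$ the symplectic form, (\ref{modes}) implies
\begin{equation}
M_B(-\kappa)^TJ\,M_B(\kappa)=J,\qquad M_F(-\kappa)^TM_F(\kappa)=1 .
\label{sym}
\end{equation}

Let $L=-2\pi i\alpha'p^+$. Closed string modes have $\kappa=2\pi n/L$, and open string modes have $\kappa=\pi n/L$. We take $\re L>0$, which is the usual continuation of the worldsheet modulus. All supertraces are defined by multiplying the contributions of the modes $|n|\le n_{\max}$ and sending $n_{\max}\to\infty$. Nothing is subtracted.

\subsection{The torus amplitude}

Let $U$ be the evolution operator from $0$ to $T$, and $P$ the integer worldsheet momentum. The helicity supertrace is
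\begin{equation}
Z=\Tr\,(-)^{\sf F}\,g\,e^{2\pi i\tau_1P}\,U ,\qquad \tau_1\in\mathbb R .
\end{equation}
Introduce the Floquet determinants
\begin{equation}
D_{B,F}(\kappa)=\zeta^{-8}\det\big(1-\zeta M_{B,F}(\kappa)\big),\qquad \zeta=e^{i\tau_1L\kappa}.
\end{equation}
They are even in $\kappa$, since by (\ref{sym}) $D(-\kappa)=\zeta^8\det(1-\zeta^{-1}M^{-1})=D(\kappa)$. The pair of modes $\pm n$ has monodromy $\zeta M(\kappa)\oplus\zeta^{-1}M(-\kappa)$. The Gaussian formulas then give
\begin{equation}
Z=Z_0\prod_{n\ge1}\frac{D_F}{D_B}\Big(\frac{2\pi n}L\Big),\qquad Z_0^2=\frac{D_F(0)}{D_B(0)} .
\label{Zprod}
\end{equation}
We call the data \emph{regular} if the determinants have no zero on the line $\kappa\in\mathbb R/L$. We write the zeros of $D_B$ as $\pm i\omega_j$ and those of $D_F$ as $\pm i\nu_k$, repeated according to multiplicity, with $\re L\omega_j>0$ and $\re L\nu_k>0$.

\medskip\noindent{\bf Result 1.} \emph{For regular data, the product (\ref{Zprod}) has a finite non-zero limit if and only if $\int_0^T{\cal E}\,du=0$. In that case}
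\begin{equation}
Z=\pm\,e^{-LE_c}\,\frac{\prod_k(1-e^{-L\nu_k})}{\prod_j(1-e^{-L\omega_j})},\qquad
E_c=-\frac1{2\pi}\int_0^{\infty/L}\!d\kappa\,\log\frac{D_F}{D_B},
\label{Zdual}
\end{equation}
\emph{where the logarithm vanishes at infinity.}

\medskip\noindent{\bf Proof.} We apply Lemma 1 of the Appendix in a narrow sector around the ray $\kappa\in\mathbb R_+/L$, where its condition on $\zeta$ holds. For the bosons, set $y_\pm=X\pm Q/\kappa$. Then
\begin{equation}
\dot y_\pm=\pm\kappa y_\pm+\xi y_\mp\pm v\,(y_++y_-),\qquad v=\frac12\Big(h-\frac{m^2+\xi^2}\kappa\Big).
\end{equation}
In the notation of the lemma $V_{11}=v$, $V_{12}=\xi+v$ and $V_{21}=\xi-v$. Therefore
\[
\tr V_{11}=-\frac{\tr m^2+8\xi^2}{2\kappa},\qquad \tr V_{12}V_{21}=8\xi^2+\tfrac14h_{IJ}h_{IJ}+O(\kappa^{-1}).
\]
For the fermions $\tr V_{11}=0$ and $\tr V_{12}V_{21}=-\tr ff^T$. The lemma gives
\begin{equation}
\log\frac{D_F}{D_B}=\frac1{2\kappa}\int_0^T{\cal E}\,du+O(\kappa^{-2}).
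\label{asym}
\end{equation}
The partial products thus behave as a non-zero constant times $n_{\max}^{\,L\int{\cal E}/4\pi}$, which proves the first claim.

The lemma also shows that $D_B$ and $D_F$ have finitely many zeros in the sector. If $\int{\cal E}=0$, Lemma 2 therefore applies with $z=L\kappa$. Since $Z^2=\prod_{n\in\mathbb Z}(D_F/D_B)(2\pi n/L)$, it gives the square of (\ref{Zdual}). $\square$

\medskip
Put $\sigma=is$. A zero $\kappa=i\omega$ corresponds to a solution $e^{-\omega s}X(u)$ which is invariant, up to $g$, under $(u,s)\to(u+T,s+\tau_1L)$. The $\omega_j$ and $\nu_k$ are hence the normal mode frequencies of a string wound along $x^+$, and (\ref{Zdual}) is the supertrace of that string over a time $L$. A single constant Euclidean mass $\mu$ contributes the factor $2\cos(\tau_1L\kappa)-2\cosh(T\sqrt{\kappa^2+\mu^2})$. Its zeros reproduce the known rule $\tau\to-1/\tau$, $\mu\to\mu|\tau|$ of \cite{BGG,Tak}, with $\tau=\tau_1+iT/L$.

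We can now place the constant-mass Dp-wave within the exact one. Take the symmetric slab of (\ref{Dp}) of duration $T/w$, repeat it $w$ times, and let $w\to\infty$. The data converge uniformly to the constants $\bar m^2$, $\xi=0$ and $f|_{r=1}$, so each factor of (\ref{Zprod}) converges. Their total variation stays bounded, because $\xi$ varies by $O(1/w)$ in each slab. The error in (\ref{asym}) is then uniform in $w$. By dominated convergence, $Z$ tends to the supertrace of the constant-mass wave whenever the latter is regular. The same argument applies to the amplitudes below.

\subsection{Unoriented and open strings}

We now take type IIB with $h=0$ and $\int{\cal E}=0$. We add an O$q$-plane containing $x^\pm$, with $N$ D$q$-branes on top of it. Let $R$ reflect the $9-q$ Dirichlet coordinates, and absorb the product of their gamma matrices into $\tilde S$ and $f$. The orientifold then acts as
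\begin{equation}
\Omega R:\qquad \sigma\to-\sigma,\qquad X\to RX,\qquad \Psi\to\rho_1\Psi .
\end{equation}
It is a symmetry when $m^2$ commutes with $R$ and $f$ is antisymmetric. This includes the most general RR three-form wave of type I, the O5-plane in the D1-wave and the O7-plane in the D3-wave. We take $g\in Spin(q-1)\times Spin(9-q)$. We include a Chan-Paton holonomy $\Lambda$, with $\delta=-1$ for the orthogonal and $\delta=+1$ for the symplectic projection. The combination $g\Lambda U$ is denoted by ${\cal U}$.

The logarithm of the multi-string supertrace of ${\cal U}$ is proportional to
\begin{equation}
\sum_{w\ge1}\frac1w\int dp^+\,\Tr\,(-)^{\sf F}\,\frac{1+\Omega R}2\;{\cal U}^w .
\label{multi}
\end{equation}
Three of its terms describe a tube of length $\ell$ that winds twice around the $x^+$ period:
\begin{equation}
\begin{gathered}
{\cal K}=\Tr_{\rm closed}(-)^{\sf F}\Omega R\,{\cal U}\,\big|_{L=2\ell},\qquad
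{\cal A}=\Tr_{\rm open}(-)^{\sf F}{\cal U}^2\big|_{L=\ell},\\
{\cal M}=\Tr_{\rm open}(-)^{\sf F}\Omega R\,{\cal U}\,\big|_{L=2\ell}.
\end{gathered}
\end{equation}
Since $dp^+\propto dL$, they enter (\ref{multi}) as $\frac14d\ell\,(4{\cal K}+{\cal A}+4{\cal M})$. These are the relative weights of \cite{Morales}. Higher even windings follow from ${\cal U}\to{\cal U}^w$, that is from the repeated slab. Odd powers of ${\cal U}$ in the Annulus have no crosscap partner and are proportional to $(\tr\Lambda^w)^2$.

\medskip\noindent{\bf Single modes.} An open string mode with $n>0$ contains eight bosons and sixteen real fermions, with monodromies $M_B(\kappa)$ and $M_F(\kappa)$. The first splits into Neumann and Dirichlet blocks $M^N$ and $M^D$. The second preserves the anticommutator $\rho_1$, by (\ref{sym}) and $\rho_1M_F(\kappa)\rho_1=M_F(-\kappa)$. If all the fields of the mode are also multiplied by $\eta=\pm1$, its supertrace is
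\begin{equation}
\chi_\eta=t_\eta\,\beta^N_\eta\beta^D_\eta,\qquad t_\eta^2=\det(1-\eta M_F),\qquad \big(\beta^{N,D}_\eta\big)^{-2}=\det(1-\eta M^{N,D}).
\end{equation}
Regularity now means that none of these determinants vanishes on $\mathbb R/\ell$. The function $t_\eta$ is a spinor character and hence entire. Its square is even and $t_\eta(0)\ne0$, so it is even.

At large $\kappa$ each root is normalized as in flat space, where the oscillator vacuum is an invariant boson. Then $\log\chi_\eta=O(\kappa^{-2})$, as in (\ref{asym}). The roots $\beta_\eta$ and $\sqrt{\chi_\eta}$ are continued from infinity along the ray $\mathbb R_+/\ell$ down to $\kappa=0$. For real $m^2$ and $\xi$, and $p^+$ in the first quadrant, one has ${\rm Im}\,\kappa^2>0$ on the ray. This is then the Feynman prescription $m^2\to m^2-i0$, and it fixes the Maslov phases of the zero modes.

\medskip\noindent{\bf Direct channel.} The closed string modes $\pm n$ split into two copies of the open string system, one even and one odd under $\Omega R$. On the $n$-th open string mode $\Omega R$ acts as $(-)^n$. For ${\cal U}^2$ the supertrace of a mode is $\chi_+\chi_-$, because $1-M^2=(1-M)(1+M)$.

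The open string zero modes are the Neumann bosons and $S+\tilde S$, the latter with the monodromy $F$ of (\ref{F}). The closed string has in addition the Dirichlet bosons and $S-\tilde S$, which are odd under $\Omega R$. Therefore
\begin{equation}
\begin{aligned}
{\cal K}&=s_+(F)\,s_-(\bar F)\,\beta_+^N\beta_-^D\ \prod_{n\ge1}\chi_+\big(\tfrac{\pi n}\ell\big)\chi_-\big(\tfrac{\pi n}\ell\big),\\
{\cal A}&=(\tr\Lambda^2)^2\,s_+(F)\,s_-(F)\,\beta_+^N\beta_-^N\ \prod_{n\ge1}\chi_+\big(\tfrac{\pi n}\ell\big)\chi_-\big(\tfrac{\pi n}\ell\big),\\
{\cal M}&=\delta\,\tr\Lambda^2\ s_+(F)\,\beta_+^N\ \prod_{n\ge1}\chi_+\big(\tfrac{\pi n}\ell\big)\chi_-\big(\tfrac{\pi(n-1/2)}\ell\big).
\end{aligned}
\label{direct}
\end{equation}
Here and below, $\beta_\eta$ and $\chi_\eta$ without an argument are evaluated at $\kappa=0$. The sign of ${\cal K}$ is fixed by continuity from $f=0$. There $\Omega R$ exchanges the two copies of ${\bf 8}_v\oplus{\bf 8}_c$, and its supertrace with $g$ is $s_+(g^2)=s_+(g)s_-(g)$.

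\medskip\noindent{\bf Closed string channel.} For $\eta=\pm1$, let $\pm i\omega_j$ be the zeros of $\det(1-\eta M_B)$ and $\pm i\nu_k$ those of $t_\eta$, with multiplicity and with $\re\ell\omega_j,\re\ell\nu_k>0$. Each carries its label $\eta_j$ or $\eta_k$. We set $\epsilon_j=+1$ for Neumann and $\epsilon_j=-1$ for Dirichlet bosons. Introduce one bosonic oscillator for each $\omega_j$ and two fermionic ones for each $\nu_k$, and define
\begin{equation}
\begin{gathered}
\tilde H=E+\sum_j\omega_j\,a_j^\dagger a_j+\sum_k\nu_k\big(d_k^\dagger d_k+\tilde d_k^\dagger\tilde d_k\big),\qquad
E=-\frac1\pi\int_0^{\infty/\ell}\!d\kappa\,\log\big(\chi_+\chi_-\big)(\kappa),\\
\kett B=e^{\frac12\sum\epsilon_ja_j^{\dagger2}+\sum d_k^\dagger\tilde d_k^\dagger}\,|0\rangle,\qquad
\kett C=e^{\frac12\sum\eta_j\epsilon_ja_j^{\dagger2}+\sum\eta_kd_k^\dagger\tilde d_k^\dagger}\,|0\rangle .
\end{gathered}
\end{equation}
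Bras are obtained by dropping the daggers, without reordering the oscillators or conjugating the coefficients.

These states have the expected meaning. The $\omega_j^2$ are the eigenvalues of the Hill operator $-\partial_u^2-A$ on the doubled circle, and $\eta_j$ is the parity of the eigenfunction under a half turn. The state $\kett B$ imposes a Neumann or Dirichlet condition on each bosonic mode, and $\kett C$ imposes it across the half turn.

\medskip\noindent{\bf Result 2.} \emph{For regular data,}
\begin{equation}
4{\cal K}+{\cal A}+4{\cal M}=\langle{\cal V}|\,e^{-\ell\tilde H}\,|{\cal V}\rangle,\qquad
|{\cal V}\rangle=b\,\Big(\tr\Lambda^2\,\kett B+2\delta\varrho\,\kett C\Big),
\label{square}
\end{equation}
\emph{and the $CC$, $BB$ and mixed terms equal $4{\cal K}$, ${\cal A}$ and $4{\cal M}$ separately. The coefficients do not depend on $|\ell|$ and are}
\begin{equation}
b^2=\frac{s_+(F)s_-(F)\,\beta_+^N\beta_-^N}{\sqrt{\chi_+}\sqrt{\chi_-}},\qquad
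\varrho=\frac{\sqrt{\chi_-}}{s_-(F)\,\beta^N_-}.
\label{coeff}
\end{equation}
\emph{In particular, in terms of the zero mode monodromies,}
\begin{equation}
\varrho^4=\frac{\det(1+M^N)\,\det(1+\bar F)}{\det(1+M^D)\,\det(1+F)} .
\label{rho4}
\end{equation}

\medskip\noindent{\bf Proof.} Apply Lemma 2 to $t_\eta^2$ and $\det(1-\eta M_B)$, with $z=2\ell\kappa$. Its hypotheses follow from Lemma 1 with $\zeta=\eta$, as in Result 1. Lemma 2 is an identity between logarithms, so we may divide it by four with no ambiguity. With $E_\eta=-\frac1\pi\int_0^{\infty/\ell}\log\chi_\eta(\kappa)\,d\kappa$, and products over the frequencies with label $\eta$, it gives
\begin{equation}
\begin{aligned}
\prod_{n\ge1}\chi_\eta\big(\tfrac{\pi n}\ell\big)&=\frac{e^{-\ell E_\eta}}{\sqrt{\chi_\eta}}\;\frac{\prod_k(1-e^{-2\ell\nu_k})}{\prod_j(1-e^{-2\ell\omega_j})^{1/2}},\\
\prod_{n\ge1}\chi_\eta\big(\tfrac{\pi(n-1/2)}\ell\big)&=e^{-\ell E_\eta}\;\frac{\prod_k(1+e^{-2\ell\nu_k})}{\prod_j(1+e^{-2\ell\omega_j})^{1/2}} .
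\end{aligned}
\label{transv}
\end{equation}
On the other hand, evaluating the overlaps one oscillator at a time,
\begin{equation}
\begin{aligned}
\braa Be^{-\ell\tilde H}\kett B=\braa Ce^{-\ell\tilde H}\kett C&=e^{-\ell E}\,\frac{\prod_k(1-e^{-2\ell\nu_k})}{\prod_j(1-e^{-2\ell\omega_j})^{1/2}}\equiv\Theta,\\
\braa Be^{-\ell\tilde H}\kett C=\braa Ce^{-\ell\tilde H}\kett B&=e^{-\ell E}\,\frac{\prod_k(1-\eta_ke^{-2\ell\nu_k})}{\prod_j(1-\eta_je^{-2\ell\omega_j})^{1/2}}\equiv\hat\Theta,
\end{aligned}
\end{equation}
where both labels are now included. Inserting (\ref{transv}) in (\ref{direct}) yields
\begin{equation}
{\cal A}=(\tr\Lambda^2)^2\,b^2\,\Theta,\qquad
{\cal M}=\delta\tr\Lambda^2\;b^2\varrho\;\hat\Theta,\qquad
{\cal K}=b^2\,\frac{s_-(\bar F)\beta_-^D}{s_-(F)\beta_-^N}\;\Theta .
\end{equation}
At $\kappa=0$ the sixteen fermions split into $S\pm\tilde S$. An ordinary trace factorizes, so $t_-(0)=s_-(F)s_-(\bar F)$ and $\chi_-=s_-(F)s_-(\bar F)\beta^N_-\beta^D_-$. Hence
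\[
\varrho^2=\frac{s_-(\bar F)\,\beta_-^D}{s_-(F)\,\beta_-^N},\qquad {\cal K}=b^2\varrho^2\,\Theta .
\]
This proves (\ref{square}), and squaring once more gives (\ref{rho4}). $\square$

\medskip
The coefficients $b\tr\Lambda^2$ and $2\delta b\varrho$ are the reflection coefficients asked for in \cite{Morales}. For constant Euclidean masses $\mu_i$, equal in pairs, and $g=1$, the fermions drop out of them. Up to a common sign,
\begin{equation}
b^2=\prod_{i=1}^4(2\sinh\mu_iT)^{-\epsilon_i},\qquad b^2\varrho^2=\prod_{i=1}^4\big(\coth\tfrac{\mu_iT}2\big)^{\epsilon_i}.
\end{equation}
With $\mu_iT=\pi\tilde\mu_i$, the ground state term of (\ref{square}) is the square found there.\footnote{For Dirichlet planes, the factor $e^{-\pi\tilde\mu_i/2}$ in the square of \cite{Morales} should carry the exponent $\epsilon_i$. This also follows from the direct channel amplitudes of that paper.} In terms of $x=2\mu T$, the functions $1/(2\sinh\frac x2)$ and $\coth\frac x4$ are those that generate the $\hat A$ and $L$ classes in the anomalous couplings of D-branes and O-planes \cite{MSS}. For a general wave the fermions do not drop out of (\ref{rho4}), since $F$ and $\bar F$ need not be conjugate.

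\subsection{Tadpoles}

Let $\varrho_w$ be the coefficient (\ref{coeff}) for ${\cal U}^w$. By (\ref{square}), the ground states of all winding sectors decouple when
\begin{equation}
\tr\Lambda^{2w}=-2\delta\,\varrho_w,\qquad \tr\Lambda^{2w-1}=0,\qquad w\ge1 .
\label{tadpole}
\end{equation}
The coupling of an excited state differs only through the product of the labels $\eta$ of its oscillator pairs. So in the even winding sectors, every state with an even number of antiperiodic pairs decouples as well.

For $g=\Lambda=1$ and vanishing masses, $\varrho=2^{q-5}$ and the first condition gives $\delta=-1$, $N=2^{q-4}$. This is the condition of \cite{SS,Hammou,Morales}, and it is all that is required when $x^+$ is not identified. For a pure rotation in flat space, (\ref{rho4}) gives the product of cosines known from orbifolds \cite{GJ}; see also \cite{ADM} for Melvin backgrounds. We now solve (\ref{tadpole}) at finite mass.

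Consider real waves with $g=1$, with $m^2(u)$ diagonal and equal in pairs, and with $f(u)$ a scalar function times a constant antisymmetric $f_0$, where $f_0^2=-1$. Both the exact and the constant-mass D1-waves are of this kind. The fermions split into eight equivalent $2\times2$ systems with monodromy $M_0$, so that $t_-=(2+\tr M_0)^4$. The root $\sqrt{t_-}=(2+\tr M_0)^2$ is entire and equals $s_-(F)$ at $\kappa=0$. The fermions therefore cancel in $\varrho$, sign included.

For the bosons in the $i$-th plane, write the trace of the $2\times2$ monodromy as $2\cos\vartheta_i(\kappa)$. Continue $\vartheta_i\simeq i\kappa T$ along the ray to its value $\vartheta_i$ at $\kappa=0$. For ${\cal U}^w$ this plane contributes $\beta_-=(2\cos\frac{w\vartheta_i}2)^{-2}$, and so
\begin{equation}
\varrho_w=\prod_{i=1}^4\Big(2\cos\frac{w\vartheta_i}2\Big)^{\epsilon_i}.
\label{rhow}
\end{equation}
We extend this by continuity to those $w$ for which ${\cal U}^w$ is not regular.

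\medskip\noindent{\bf Result 3.} \emph{For the O9-plane on these waves, (\ref{tadpole}) has a solution if and only if all $\vartheta_i$ are real. Every solution has $\delta=-1$ and $N=32$, and the eigenvalues of $\Lambda^2$ are $e^{\frac i2(\pm\vartheta_1\pm\vartheta_2\pm\vartheta_3\pm\vartheta_4)}$, each taken twice.}

\medskip\noindent{\bf Proof.} By (\ref{rhow}), $2\varrho_w$ is the sum of the $w$-th powers of these 32 numbers. The sequences $w\mapsto z^w$ with distinct $z\ne0$ are linearly independent. The first condition in (\ref{tadpole}) therefore fixes the spectrum of $\Lambda^2$ with its multiplicities. These are positive, so $\delta=-1$ and $N=32$. The eigenvalues have unit modulus, and their ratios include each $e^{i\vartheta_i}$, so the $\vartheta_i$ are real.

Conversely, for real $\vartheta_i$ take
\begin{equation}
\Lambda=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\otimes\exp\Big(\frac14\sum_{i=1}^4\vartheta_i\,\gamma^{2i-1,2i}\Big)\in SO(32),
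\label{wilson}
\end{equation}
where the exponential acts on the real spinor ${\bf 8}_s\oplus{\bf 8}_c$. Its square has the required spectrum, and its odd powers are traceless. $\square$

\medskip
The Chan-Paton space thus behaves as a spacetime spinor, as in the construction of $SO(32)$ from boundary fermions \cite{MS}. The number $32$ is obtained here without taking a flat limit.

For the constant-mass D1-wave, $\vartheta_i=\bar m_iT$ is always real. The Wilson line (\ref{wilson}) then cancels the square of \cite{Morales} for every value of the masses. For the exact D1-wave, take the slab $r\ge r_1$ and put $c=r_1^2=\cos2\alpha$. Equation (\ref{angles}) gives
\begin{equation}
\cos\vartheta_x=\frac{9c^2-5}4,\qquad \cos\vartheta_y=\frac{5c^2-1}{4c},\qquad 0<c<1 .
\end{equation}
The first angle is real for $c\ge\frac13$ and the second for $c\ge\frac15$. The tadpoles of all winding sectors can therefore be cancelled if and only if $r_1^2\ge r_0^2/3$.

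The O5-plane in the D1-wave behaves differently. Here $\varrho_w=\cos\frac{w\vartheta_x}2/\cos\frac{w\vartheta_y}2$, and the flat limit requires $\Lambda\in O(2)$. Such a matrix obeys $\tr\Lambda^4=(\tr\Lambda^2)^2-2$. The conditions (\ref{tadpole}) for $w=1,2$ then imply
\begin{equation}
(\cos\vartheta_x-\cos\vartheta_y)(1-\cos\vartheta_y)=0 .
\end{equation}
This fails for generic slabs. It also fails for the constant-mass wave, where $\bar m_x=\sqrt3\,\bar m_y$, outside a discrete set of values of $T$. In these cases no Wilson line on the two D5-branes cancels the finite-mass tadpoles.

\section{Summary and open questions}

We have extended the one-loop analysis of \cite{Morales} from constant-mass Dp-waves to arbitrary plane waves. The massive theta functions are replaced by products of Floquet determinants. Their convergence is equivalent to the integrated field equation, and their modular transformation follows from their analyticity in the worldsheet momentum. For RR waves, the unoriented and open amplitudes form a complete square at all levels, and the ratio of crosscap to boundary is determined by the zero mode monodromies. The exact Dp-waves are included on any slab that avoids $r=0$, and the constant-mass waves arise from them by repeating thin slabs around the turning point.

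Our statements hold at fixed $p^+$. We have not studied the convergence of the integral over $p^+$, to which the states that survive (\ref{tadpole}) still contribute. We have also not treated orientifolds with NSNS flux, or the limit in which the slab reaches the singularity. Finally, it would be interesting to recover the Wilson line (\ref{wilson}) from the heterotic string on the S-dual F1-wave.

\appendix
\section{Floquet determinants and generalized modular forms}

The first lemma controls the determinants at large momentum.

\medskip\noindent{\bf Lemma 1.} \emph{Let $\Phi$ be the transfer matrix on $[0,T]$ of}
\[
\dot y_1=(\kappa+V_{11})y_1+V_{12}y_2,\qquad \dot y_2=V_{21}y_1+(-\kappa+V_{22})y_2 ,
\]
\emph{with blocks of even size $n$. The $V_{ab}$ may depend on $\kappa$, but have uniformly bounded sup norm and total variation in $u$. Let $G={\rm diag}(g_1,g_2)$ with $g_a\in SO(n)$. Suppose that $\kappa\to\infty$ in a sector $|\arg\kappa|\le\theta<\frac\pi2$, and that $|\zeta|^{\pm1}\le e^{T\re\kappa/2}$. Then}
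\begin{equation}
\zeta^{-n}\det(1-\zeta G\Phi)=\exp\Big[n\kappa T+\int_0^T\tr\Big(V_{11}+\frac{V_{12}V_{21}}{2\kappa}\Big)du+O(\kappa^{-2})\Big].
\end{equation}
\emph{The error depends only on $n$, $T$, $\theta$ and the bounds on the $V_{ab}$.}

\medskip\noindent{\bf Proof.} Consider the Riccati equation in integral form,
\begin{equation}
K(u)=\int_0^ue^{-2\kappa(u-u')}\big(V_{21}+V_{22}K-KV_{11}-KV_{12}K\big)(u')\,du' .
\end{equation}
For large $\kappa$ the right side is a contraction on a ball of radius $O(\kappa^{-1})$ in the sup norm. So there is a solution $K=O(\kappa^{-1})$, and the terms containing $K$ contribute $O(\kappa^{-2})$. Integrating the first term by parts gives
\[
\frac1{2\kappa}\Big[V_{21}(u)-e^{-2\kappa u}V_{21}(0)-\int_0^ue^{-2\kappa(u-u')}dV_{21}(u')\Big].
\]
The last two terms in the bracket have $L^1$ norm $O(\kappa^{-1})$. Hence
\begin{equation}
\int_0^T\Big\|K-\frac{V_{21}}{2\kappa}\Big\|\,du=O(\kappa^{-2}).
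\label{Kest}
\end{equation}

In the variables $y_1$ and $y_2-Ky_1$ the system is upper triangular. Its diagonal blocks are $\kappa+V_{11}+V_{12}K$ and $-\kappa+V_{22}-KV_{12}$. Their transfer matrices $\Phi_\pm(u)$ satisfy $\|\Phi_+^{-1}\|,\|\Phi_-\|\le Ce^{-u\re\kappa}$, by Gronwall's inequality. Since $K(0)=0$,
\[
\Phi=\begin{pmatrix}1&0\\K(T)&1\end{pmatrix}\begin{pmatrix}\Phi_+(T)&0\\0&\Phi_-(T)\end{pmatrix}\begin{pmatrix}1&\tilde K\\0&1\end{pmatrix},\qquad
\tilde K=\int_0^T\Phi_+^{-1}V_{12}\Phi_-\,du=O(\kappa^{-1}).
\]
Move the last factor cyclically inside the determinant. This gives $\det\big(1-\zeta G'\,{\rm diag}(\Phi_+,\Phi_-)\big)$, where $G'$ is bounded and $G'_{11}=g_1+\tilde Kg_2K(T)=g_1+O(\kappa^{-2})$. Extracting $\zeta\Phi_+$ from the first block column,
\[
\det(1-\zeta G\Phi)=\det(\zeta\Phi_+)\,\det\begin{pmatrix}(\zeta\Phi_+)^{-1}-G'_{11}&-\zeta G'_{12}\Phi_-\\-G'_{21}&1-\zeta G'_{22}\Phi_-\end{pmatrix}.
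\]
Both $(\zeta\Phi_+)^{-1}$ and $\zeta\Phi_-$ are exponentially small, so the last determinant is $1+O(\kappa^{-2})$. Finally $\log\det\Phi_+=n\kappa T+\int\tr(V_{11}+V_{12}K)\,du$, and (\ref{Kest}) completes the proof. $\square$

\medskip
The second lemma is the modular transformation. It uses no property of the zeros beyond their distance from the real axis.

\medskip\noindent{\bf Lemma 2.} \emph{Let $D_1$ and $D_2$ be even entire functions of exponential type, with no real zeros and with finitely many zeros in some sector around the real axis. Write their zeros as $\pm ip_k$ and $\pm iq_j$, with $\re p_k,\re q_j>0$. Suppose that a continuous branch $\Xi$ of $\log(D_1/D_2)$ on $\mathbb R$ is $O(z^{-2})$ as $z\to+\infty$. Then $\Xi$ is even, and}
\begin{equation}
\sum_{n}\Xi(2\pi n)=\frac1{2\pi}\int_{-\infty}^{\infty}\Xi\,dz+2\sum_k\log(1\mp e^{-p_k})-2\sum_j\log(1\mp e^{-q_j}),
\end{equation}
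\emph{with the upper sign for $n\in\mathbb Z$ and the lower sign for $n\in\mathbb Z+\frac12$.}

\medskip\noindent{\bf Proof.} The difference $\Xi(z)-\Xi(-z)$ is continuous, lies in $2\pi i\mathbb Z$ and vanishes at $0$, so $\Xi$ is even. As a function of $z^2$, $D_1$ has order at most $\frac12$. Hadamard's theorem gives $D_1=D_1(0)\prod_k(1+z^2/p_k^2)$, and similarly for $D_2$. Thus
\[
\Xi'''=\sum_k\Big[\frac2{(z-ip_k)^3}+\frac2{(z+ip_k)^3}\Big]-(p_k\to q_j).
\]
By hypothesis $\re p_k\ge c|p_k|$ for some $c>0$, and the number of zeros with $|p_k|\le\rho$ is $O(\rho)$. The $k$-th term has $L^1$ norm $O(|p_k|^{-2})$, so the series converges in $L^1(\mathbb R)$.

We may therefore Fourier transform term by term. For $x>0$, the residue theorem gives $\int e^{izx}\,2(z-ip)^{-3}dz=2\pi i\,(ix)^2e^{-px}$, while the pole at $-ip$ does not contribute. Dividing by $(-ix)^3$,
\[
\hat\Xi(x)\equiv\int e^{izx}\,\Xi(z)\,dz=-\frac{2\pi}x\Big(\sum_ke^{-p_kx}-\sum_je^{-q_jx}\Big),\qquad x>0 .
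\]
This decays exponentially and $\Xi=O(z^{-2})$, so Poisson summation applies:
\[
\sum_n\Xi(2\pi n)=\frac1{2\pi}\hat\Xi(0)+\frac1\pi\sum_{l\ge1}(\pm1)^l\,\hat\Xi(l).
\]
The double series converge absolutely, and summing over $l$ first produces the logarithms. $\square$

\end{document}
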